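\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}[section]
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{definition}[claim]{Definition}
\newtheorem{proposition}[claim]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathrm H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\bx}{\mathbf x}
\newcommand{\sS}{\mathsf S}
\newcommand{\sA}{\mathsf A}
\newcommand{\ff}{\mathsf f}
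\newcommand{\eps}{\varepsilon}
\newcommand{\df}{\operatorname{def}}

\begin{document}
\title[Optimal regularity of SRB measures]{Optimal regularity of the density of SRB measures for solenoidal attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Sobolev regularity of the SRB measure of a generic volume expanding map $T(x,y)=(Ex,Cy+f(x))$ of $\T^u\times\R^d$. The dimensions, the linear expanding map $E$ and the linear contraction $C$ are otherwise arbitrary, and $f$ is $C^r$ with $r\geq1$. Define $s_*$ by $|\det E\det C|=\rho(C^{-1})^{2s_*}$. For generic $f$, the density belongs to $H^s$ if and only if $s<s_*$ and $s\leq r$. For real analytic $f$ and totally irreducible $E$, in particular for $u=1$, genericity is not needed: either the attractor lies in an analytic hypersurface, or the density belongs to $H^s$ for all $s<s_*$.
\end{abstract}

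\maketitle

\section{Introduction}

A hyperbolic endomorphism that expands volume may have an absolutely continuous SRB measure in spite of its negative Lyapunov exponents. Tsujii \cite{T1} proved this for generic fat solenoidal attractors of the cylinder, and Avila, Gou\"ezel and Tsujii \cite{AGT} obtained Sobolev regularity of the density. This paper concerns the higher-dimensional family
\[
T:\T^u\times\R^d\to\T^u\times\R^d,\qquad T(x,y)=(Ex,\,Cy+f(x)).
\]
Here $E$ is an expanding integer matrix, $C$ is an invertible linear contraction, and $f\in C^r(\T^u,\R^d)$ with $r\in\{1,2,\dots,\infty\}$. We use Euclidean norms with $\|E^{-1}\|<1$ and $\|C\|<1$, and write $\rho$ for the spectral radius. Set
\[
N=|\det E|,\qquad J=N|\det C|,\qquad s_*=\frac{\log J}{2\log\rho(C^{-1})}.
\]
We assume throughout that $J>1$. The attractor is denoted by $\Lambda$, the SRB measure by $\mu_T$, and its density, when it exists, by $\phi_T$.

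Bocker and Bortolotti \cite{BB2}, continuing \cite{BB1}, obtained $\phi_T\in H^s$ for an open and dense set of $f$ under the conditions
\[
u\geq d,\quad \|C\|<\frac{\|E^{-1}\|^{-1}}{N^{1/(u-d+1)}},\quad J\|C^{-1}\|^{-2s}>1,\quad s<r-\frac{u+d}2-1.
\]
For $u=1$ and any $d$, Galli, Passaglia and Ulliana \cite{GPU} recently obtained $\phi_T\in H^s$ for $s<\min\{s_*,r-\frac{d+3}2\}$, under a dispersion condition that holds for almost every $f$. We remove the restrictions on $u,d,E,C$ and the loss of derivatives, and we show that the resulting range is optimal. Let
\[
r_0=4u+d-3+\frac{\log N}{\log\|E^{-1}\|^{-1}},
\]
which equals $5u+d-3$ when $E$ is conformal.

\begin{maintheorem}\label{A}
Let $u,d\geq1$ and $1\leq r\leq\infty$.
\begin{enumerate}
\item[(a)] If $0\leq s<s_*$ and $s\leq r$, then for all $f$ in an open and dense subset of $C^r(\T^u,\R^d)$ the measure $\mu_T$ is absolutely continuous and $\phi_T\in H^s(\T^u\times\R^d)$.
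\item[(b)] If $r\geq r_0$, a single open and dense set works for all these $s$.
\item[(c)] For all $f$ in a residual subset of $C^r(\T^u,\R^d)$, we have $\phi_T\in H^s$ if and only if $s<s_*$ and $s\leq r$.
\end{enumerate}
\end{maintheorem}

A generic statement says nothing about a given map. For analytic $f$ and $u=d=1$, Ren \cite{R1} proved that $\mu_T$ has full dimension unless $\Lambda$ is a graph; see \cite{R2} for planar conformal fibres. Leclerc and Ren \cite{LR} ask whether absolute continuity holds for all analytic volume expanding skew products of the cylinder whose attractor is not a graph. We answer this for the family above, with any fibre dimension. Call $E$ \emph{totally irreducible} if the characteristic polynomial of $E^p$ is irreducible over $\Q$ for every $p\geq1$. This is automatic when $u=1$.

\begin{maintheorem}\label{B}
Let $E$ be totally irreducible and let $f$ be real analytic. Exactly one of the following holds.
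\begin{enumerate}
\item[(i)] There are a linear form $\eta\neq0$ on $\R^d$ and an analytic function $\psi$ on $\T^u$ with $\Lambda\subset\{(x,y):\eta y=\psi(x)\}$.
\item[(ii)] The measure $\mu_T$ is absolutely continuous, and $\phi_T\in H^s\cap L^p$ for all $s<s_*$ and $p<\infty$.
\end{enumerate}
\end{maintheorem}

Some condition on $E$ is necessary. If $E=2I$ on $\T^2$, $C\in(\frac14,\frac12)$ and $f(x,x')=\cos2\pi x$, then $\Lambda$ has zero volume and is not a graph.

\begin{maincorollary}\label{C}
Let $u=1$ and $f(x)=b\cos2\pi x+b'\sin2\pi x$, where the vectors $C^jb,C^jb'$, $j\geq0$, span $\R^d$. Then \textup{(ii)} holds.
\end{maincorollary}

For $d=1$, absolute continuity for trigonometric $f$ was studied by Shen \cite{Sh}. For the Smale--Williams maps $(x,y)\mapsto(Nx,\lambda y+e^{2\pi ix})$ of $\T\times\mathbb C$, the corollary covers the whole volume expanding range $\lambda>N^{-1/2}$. The case $N=3$, $\lambda>\sqrt{2/3}$ of absolute continuity is in \cite{GPU}.

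Fix $K_0>\|f\|_\infty/(1-\|C\|)$ and $D=\T^u\times\{|y|\leq K_0\}$. Let $H^s(D)$ consist of the elements of $H^s$ supported in $D$. We say that the transfer operator
\[
\cL\psi(z)=J^{-1}\sum_{Tz'=z}\psi(z')
\]
has a spectral gap if $1$ is a simple eigenvalue and the rest of its spectrum lies in a disc of radius less than $1$. In \cite{BB2} a gap is obtained on an auxiliary space when $s>u/2$.

\begin{maintheorem}\label{D}
Let $0<s<s_*$ and $s\leq r$. The operator $\cL$ has a spectral gap on $H^s(D)$ for $f$ in the sets constructed for Theorem~\ref{A}\textup{(a)} and \textup{(b)}, and in case \textup{(ii)} of Theorem~\ref{B}. In the last two cases its essential spectral radius is at most
\[
\vartheta_s=\max\{\rho(E^{-1})^s,\ J^{-1/2}\rho(C^{-1})^s\}<1.
\]
\end{maintheorem}

We do not know whether Theorem~\ref{A}(b) holds when $s_*\leq r<r_0$, or whether $s_*$ is the exact exponent for every map in case (ii). We do not treat the nonlinear case of the question in \cite{LR}.

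The main point of the proof is that overlaps are not counted by perturbing $f$. Too many overlaps produce an invariant measure whose folding entropy is too large, and an entropy growth argument excludes such a measure. That argument adapts Hochman's method \cite{Ho1,Ho2}, with non-conformal partitions as in \cite{Ra}. The method was applied to related nonlinear systems in \cite{RS,R1}, for the uniform Bernoulli measure. We need it for all ergodic measures; compare \cite{JR} in the self-similar case.

The paper is organized as follows. Section 2 gives the definitions and two intermediate theorems. Section 3 states two Main Inequalities, which are proved in Section 4. Section 5 deduces the intermediate theorems. Section 6 treats genericity and optimality, and proves the results above.

\section{Definitions and statements}

Covectors are written as rows, so that matrices act on them from the right.

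\subsection{Coding the dynamics}

Consider the compact abelian group
\[
\Sigma=\{\bx=(x_i)_{i\in\Z}\in(\T^u)^\Z: Ex_{i+1}=x_i\}
\]
with the shift $\sigma\bx=(x_{i+1})_i$. For $v\in\R^u$ put $\bx+v=(x_i+E^{-i}v)_i$. Derivatives of functions on $\Sigma$ are taken along this action of $\R^u$. The function
\[
S(\bx)=S_f(\bx)=\sum_{i\geq1}C^{i-1}f(x_i)=f(x_1)+CS(\sigma\bx)
\]
has continuous derivatives up to order $r$. The map $\bx\mapsto(x_0,S(\bx))$ sends $\Sigma$ onto $\Lambda$ and the Haar measure to $\mu_T$. We shall use the compact set
\[
\Xi=\{(\bx,\bx')\in\Sigma^2:x_0=x_0',\ x_1\neq x_1'\}.
\]

Fix a finite Borel partition of $\T^u$ into sets of diameter at most $\gamma$, where $(1+\|E\|)\gamma$ is smaller than the length of every nonzero vector of $\Z^u$. Let $a_i$ be the atom containing $x_i$, and let $a_m^n=(a_m,\dots,a_n)$. For $\bx,\tilde\bx\in\Sigma$,
\begin{equation}\label{shadow}
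\tilde x_i=x_i+v,\quad|v|\leq\gamma,\quad\tilde a_{i+1}=a_{i+1}
\quad\Longrightarrow\quad\tilde x_{i+1}=x_{i+1}+E^{-1}v.
\end{equation}
In particular, $a_{n-m}^n$ determines $x_n$ up to an error $\gamma\|E^{-1}\|^m$.

\subsection{Overlaps and the transversality condition}

If $z$ lies over $x_n$, then
\begin{equation}\label{cotangent}
(\xi,\eta)DT^n(z)=\Big(\Big(\xi+\eta\sum_{i=1}^nC^{i-1}Df(x_i)E^{-i}\Big)E^n,\ \eta C^n\Big).
\end{equation}
Let $K_1=1+2\|Df\|_\infty/(1-\|E^{-1}\|)$ and $\cC=\{(\xi,\eta):|\xi|\leq K_1|\eta|\}$. The sum in \eqref{cotangent} has norm at most $K_1/2$, and $\zeta DT\in\cC$ implies $\zeta\in\cC$. Define
\begin{align*}
\tau_0(n)&=\max_z\#\{z'\in D:T^nz'=z\},\\
\tau_1(n)&=\max_{z,\ \zeta\neq0}\#\{z':T^nz'=z,\ \zeta DT^n(z')\in\cC\}.
\end{align*}

\begin{definition}
The map $T$ has \textbf{minimal overlaps} if $\tau_0(n)\leq J^ne^{o(n)}$ and $\tau_1(n)\leq e^{o(n)}$.
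\end{definition}

The bound on $\tau_1$ is a version of partial captivity \cite{F,NTW} and of the dispersion condition of \cite{GPU}. It is asymptotic, and not evidently open. We shall derive both bounds from the following open condition.

\begin{definition}
Let $2\leq r<\infty$. A function $f\in C^r$ is \textbf{$r$-transversal} if, for all $(\bx,\bx')\in\Xi$, all $\eta\neq0$ and all nonzero $v,v',w\in\R^u$, there is $0\leq i\leq r-2$ with
\[
\eta\,\partial_v\partial_{v'}\partial_w^iS(\bx)\neq\eta\,\partial_v\partial_{v'}\partial_w^iS(\bx').
\]
\end{definition}

\begin{theorem}\label{one}
Let $f\in C^r$, $r\geq1$, and suppose that $T$ has minimal overlaps. Let $0<s<s_*$, $s\leq r$. Then $\phi_T\in H^s\cap L^p$ for all $p<\infty$, and $\cL$ has a spectral gap on $H^s(D)$, with essential spectral radius at most $\vartheta_s$. The $H^s$ regularity and the gap persist for all $\tilde f\in C^r$ sufficiently $C^1$-close to $f$.
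\end{theorem}

\begin{theorem}\label{two}
The map $T$ has minimal overlaps in each of the following cases:
\begin{enumerate}
\item[(a)] $f$ is $r$-transversal for some $r$;
\item[(b)] $E$ is totally irreducible, $f$ is real analytic, and there is no $\eta\neq0$ for which $\eta S(\bx)$ depends only on $x_0$.
\end{enumerate}
\end{theorem}

\section{Description of the norms and entropies}

\subsection{The Sobolev norm}

For $M\geq1$ and a function on $\T^u\times\R^d$ or on $\R^{u+d}$, put
\[
\|\psi\|_{s,M}^2=\int(M^2+|\zeta|^2)^s|\hat\psi(\zeta)|^2\,d\zeta,\qquad\|\psi\|_{H^s}=\|\psi\|_{s,1},
\]
where the integral is over the dual group. For an integer $k$, the quantity $\|\psi\|^2_{k,M}$ is comparable to $\sum_{j\leq k}M^{2(k-j)}\|D^j\psi\|_{L^2}^2$, uniformly in $M$. By interpolation of weighted $L^2$ spaces, an operator of norm at most $K$ for $s=0$ and $s=k$ has norm at most $K$ for $0\leq s\leq k$. Define
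\[
B_n(s)=\sup_{z,\ \zeta\neq0}\ J^{-n}\sum_{z'\in D,\ T^nz'=z}\left(\frac{|\zeta|}{|\zeta DT^n(z')|}\right)^{2s}.
\]
The following is a version, for maps of low regularity, of Tsujii's estimate for virtually expanding maps \cite{T2}.

\begin{proposition}[First Main Inequality]\label{first}
Let $0<s\leq r$. There are $K_s$, independent of $n$ and $f$, and $K(n,f)$ such that, for $\psi\in H^s(D)$,
\[
\|\cL^n\psi\|_{H^s}\leq K_sB_n(s)^{1/2}\|\psi\|_{H^s}+K(n,f)\|\psi\|_{L^1}.
\]
\end{proposition}

\subsection{The folding entropy}

We first remove the rotational parts of $E$ and $C$. The multiplicative Jordan decomposition gives commuting products $E=E_eE_+$ and $C=C_eC_+$, where $E_+,C_+$ have positive eigenvalues and $g_0=(E_e,C_e)$ generates a dense subgroup of a compact abelian Lie group $G$. Write $\omega=(\omega_E,\omega_C)$ for the elements of $G$. On $\Omega=\Sigma\times G$ let $\sigma(\bx,\omega)=(\sigma\bx,\omega g_0)$. Define random functions of $v\in\R^u$, and an operator on functions $\varphi:\R^u\to\R^d$, by
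\begin{gather*}
\sS(v)=\omega_CS(\bx+\omega_E^{-1}v),\qquad
\ff(v)=C^{-1}\omega_Cf(x_0+\omega_E^{-1}v),\\
(\sA\varphi)(v)=C_+\varphi(E_+^{-1}v).
\end{gather*}
Then
\begin{equation}\label{recursion}
\sS=\sum_{i\geq1}\sA^i(\ff\circ\sigma^i)=\sA(\ff\circ\sigma+\sS\circ\sigma),\qquad
\partial_w\sA=\sA\,\partial_{E_+^{-1}w}.
\end{equation}
Positive eigenvalues are useful for the following reason.

\begin{claim}\label{constant}
Let $B$ be a matrix with positive eigenvalues. Every $B$-invariant probability on a Grassmannian is carried by $B$-invariant subspaces. Hence, over an ergodic system, a random subspace $V$ with $V\circ\sigma=BV$ is constant and $B$-invariant.
\end{claim}

\begin{proof}
By the Jordan form, $B^nV$ converges for every line $V$. Passing to exterior powers, it converges for every subspace. Thus recurrent points are fixed, and Poincar\'e's recurrence theorem applies.
\end{proof}

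Let $\PP$ be any ergodic $\sigma$-invariant probability on $\Omega$. Let $\cF_n$ be the $\sigma$-algebra generated by $\omega$ and $x_n$, or equivalently by $\omega$ and $(a_i)_{i\leq n}$. Write $\HH$ for Shannon entropy, and put
\[
h=\HH(a_1\mid\cF_0)\leq\log N.
\]

A \emph{factor of order $k\leq r$} is a random vector $Y=\pi\sS$, where $\pi$ is a linear map onto a Euclidean space $W$, depending only on the $k$-jet at $0$, such that $\pi\sA=A\pi$ for a matrix $A$. The eigenvalues of $A$ lie in $(0,1)$. The quotient of a factor by an $A$-invariant subspace is again a factor. Put
\[
\chi(Y)=-\log\det A,\qquad F(Y)=\HH(a_1\mid\cF_0,Y).
\]
We call $F(Y)$ the folding entropy of $Y$.

\begin{definition}
Let $2\leq r\leq\infty$. The measure $\PP$ is \textbf{$r$-flat} if $h>0$ and there are a left eigenvector $\eta$ of $C_+$ and eigenvectors $v,v',w$ of $E_+$ such that $\eta\,\partial_v\partial_{v'}\partial_w^i\sS(0)$ is $\cF_0$-measurable for every integer $0\leq i\leq r-2$.
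\end{definition}

\begin{proposition}[Second Main Inequality]\label{second}
Let $f\in C^r$, $r\geq2$, and suppose that $\PP$ is not $r$-flat. Let $Y=\sS(0)$, or let $Y=\eta D\sS(0)$ for a left eigenvector $\eta$ of $C_+$. Then
\[
F(Y)\leq\max\{0,\ h-\chi(Y)\}.
\]
\end{proposition}

\section{Proof of the Main Inequalities}

\subsection{First Main Inequality (for the Sobolev norm)}

\begin{proof}[Proof of Proposition~\ref{first}]
In this proof $K$ is independent of $n,f,M$. Let $k=\lceil s\rceil\leq r$. Cover $D$ by finitely many small balls $O_l$ with centres $z_l$. Let $\kappa_{l,a}$ be those inverse branches of $T^n$ on $O_l$ for which $\kappa_{l,a}(z_l)\in D$, and put $L_{l,a}=DT^n(\kappa_{l,a}(z_l))$. We take the balls so small that the images of the other branches miss $D$, and that the derivative of $p\mapsto\kappa_{l,a}(z_l+L_{l,a}p)$ is within $1/2$ of the identity. Choose smooth $\beta_l$ supported in $O_l$ with $\sum\beta_l^2\leq1$, and with equality on $D$. Define functions on $\R^{u+d}$ by
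\[
\psi_{l,a}(p)=\big(\beta_l\cdot\psi\circ\kappa_{l,a}\big)(z_l+L_{l,a}p),\qquad
\varphi_l(p)=J^{-n}\sum_a\psi_{l,a}(L_{l,a}^{-1}p).
\]
If $\psi$ is supported in $D$, then $\cL^n\psi=\sum_l\beta_l\,\varphi_l(\cdot-z_l)$.

For $M=M(n,f)$ large, and for arbitrary $\psi$ and $(\varphi_l)$, we claim that
\begin{equation}\label{localize}
\sum_{l,a}\|\psi_{l,a}\|_{s,M}^2\leq K\|\psi\|_{s,M}^2,\qquad
\Big\|\sum_l\beta_l\,\varphi_l(\cdot-z_l)\Big\|_{s,M}^2\leq K\sum_l\|\varphi_l\|_{s,M}^2.
\end{equation}
For the exponent $0$, use a change of variables, the Cauchy--Schwarz inequality and $\sum\beta_l^2\leq1$. For the exponent $k$, the same argument bounds the terms of a $j$th derivative that contain $D^j\psi$ or $D^j\varphi_l$. The other terms contain lower derivatives, with coefficients bounded in terms of $n$ and $f$. They contribute at most $K(n,f)/M$ to the operator norms. Interpolation now gives \eqref{localize}.

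Since $\hat\varphi_l(\zeta)=\sum_a\hat\psi_{l,a}(\zeta L_{l,a})$, the Cauchy--Schwarz inequality gives
\[
|\zeta|^{2s}|\hat\varphi_l(\zeta)|^2\leq B_n(s)\sum_aJ^n|\zeta L_{l,a}|^{2s}|\hat\psi_{l,a}(\zeta L_{l,a})|^2.
\]
Integrate, using $|\det L_{l,a}|=J^n$. Together with \eqref{localize} and $(M^2+|\zeta|^2)^s\leq2^s(M^{2s}+|\zeta|^{2s})$, this yields
\[
\|\cL^n\psi\|_{H^s}^2\leq KB_n(s)\|\psi\|_{H^s}^2+K(n,f)\|\psi\|_{L^2}^2.
\]
Finally, separating high and low frequencies gives $\|\psi\|_{L^2}\leq\eps\|\psi\|_{H^s}+K(\eps)\|\psi\|_{L^1}$ for every $\eps>0$.
\end{proof}

\subsection{Entropy growth}

Fix a factor $Y$, and write $\chi=\chi(Y)$, $F=F(Y)$. The variable $Y_n=\sum_{i=1}^nA^i\pi\ff\circ\sigma^i$ is $\cF_n$-measurable, and $Y=Y_n+A^nY\circ\sigma^n$. Let $\nu$ be the conditional law of $Y$ given $\cF_0$, and let $\nu_n=\nu\circ\sigma^n$. Then $\nu$ is the finite mixture
\begin{equation}\label{mixture}
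\nu=\EE[\delta_{Y_n}*A^n\nu_n\mid\cF_0].
\end{equation}

Fix orthonormal coordinates in $W$. For a bounded random vector $X$ with law $\theta$, put $[X]_n=\lfloor A^{-n}X\rfloor$ and $\HH_n(\theta)=\HH([X]_n)$. The level sets of $[\,\cdot\,]_n$ are the \emph{cells of level $n$}. Implied constants below depend only on the factor, unless indicated. The powers $A^\ell$, $\ell\geq0$, are bounded. Hence a cell of level $n+\ell$ meets $O(1)$ cells of level $n$ and, by volume, a cell of level $n$ meets $O(e^{\ell\chi})$ cells of level $n+\ell$. We have the following rules.
\begin{enumerate}
\item[(H1)] If $A^{-n}(X-X')=O(1)$, then $\HH([X]_n\mid[X']_n)=O(1)$. Translations change $\HH_n$ by $O(1)$.
\item[(H2)] $\HH_{n+\ell}(\theta)-\HH_n(\theta)=\HH([X]_{n+\ell}\mid[X]_n)+O(1)\leq\ell\chi+O(1)$.
\item[(H3)] If $\theta$ is a mixture of translates of measures $A^n\theta'$, then $\HH_{n+\ell}(\theta)-\HH_n(\theta)$ is at least the mean of $\HH_\ell(\theta')-\HH_0(\theta')$, minus $O(1)$.
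\item[(H4)] $\HH_L(\theta)-\HH_0(\theta)=\frac1\ell\sum_{0\leq i<L}(\HH_{i+\ell}(\theta)-\HH_i(\theta))+O(\ell)$.
\end{enumerate}
Rule (H3) is concavity of conditional entropy, and (H4) follows by telescoping.

\begin{lemma}\label{rate}
The sequence $\HH_n(\nu)/n$ converges in $L^1$ to a constant $\alpha=\alpha(Y)$, and $\alpha\leq\min\{\chi,h-F\}$.
\end{lemma}

\begin{proof}
Let $\alpha=\limsup_\ell\EE\HH_\ell(\nu)/\ell\leq\chi$. By \eqref{mixture}, (H3) and (H4),
\[
\HH_L(\nu)\geq\frac1\ell\sum_{0\leq i<L}\EE[\HH_\ell(\nu_i)\mid\cF_0]-O(L/\ell+\ell).
\]
By the mean ergodic theorem, the negative part of $\HH_L(\nu)/L-\alpha$ tends to $0$ in $L^1$. By the definition of $\alpha$, so does the positive part. Next, $Y$ and $Y\circ\sigma^i$ determine each other given $\cF_i$. The chain rule therefore gives
\begin{equation}\label{nF}
\HH(a_1^n\mid\cF_0)=nh,\qquad\HH(a_1^n\mid\cF_0,Y)=nF.
\end{equation}
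As $\HH([Y]_n\mid\cF_n)=O(1)$, we obtain
\[
\HH([Y]_n\mid\cF_0)=nh-\HH(a_1^n\mid\cF_0,[Y]_n)+O(1)\leq n(h-F)+O(1).\qedhere
\]
\end{proof}

Call $Y$ \emph{critical} if $\alpha(Y)<\chi(Y)$, but $\alpha=\chi$ for its quotient by every $A$-invariant line. For a line $V=\R v$ in $W$, let $p_V$ be the orthogonal projection onto $V^\perp$, and put
\begin{gather*}
\HH_n^V(\theta)=\HH(\lfloor p_{A^{-n}V}A^{-n}X\rfloor),\\
\df_n(\theta,V)=n\chi-\log\frac{|A^{-n}v|}{|v|}-\HH_n^V(\theta)+\HH_0^V(\theta),\qquad
\Delta_n=\sup_V\df_n(\nu,V)^+.
\end{gather*}
We have $\df_n(\nu,V)=\df_n(\nu,V')+O(1)$ when $V,V'$ are sufficiently close in terms of $n$. In particular, up to $O(1)$, suprema over lines can be taken over countable dense sets, and so are measurable.

\begin{lemma}\label{defect}
If $Y$ is critical, then $\EE\Delta_n=o(n)$.
\end{lemma}

\begin{proof}
The identity $p_V=(p_VA^\ell)\,p_{A^{-\ell}V}A^{-\ell}$ shows that each projected scale determines the coarser ones up to $O(1)$ choices. Thus the proofs of (H3) and (H4) apply to $\HH^V$, uniformly in $V$, and give
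\begin{equation}\label{subadd}
\df_L(\nu,V)\leq\frac1\ell\sum_{0\leq i<L}\EE[\df_\ell(\nu_i,A^{-i}V)\mid\cF_0]+O(L/\ell+\ell).
\end{equation}

Let $\mathcal V$ be the compact set of invariant lines. For $V_0\in\mathcal V$, criticality and Lemma~\ref{rate} give $\EE|\df_\ell(\nu,V_0)|=o(\ell)$. Given $\eps>0$, choose $\ell\geq1/\eps$ making this at most $\eps\ell$. For all $V\in\mathcal V$ near $V_0$, inequality \eqref{subadd} bounds $\df_L(\nu,V)/L$ by a single variable. By the mean ergodic theorem, that variable converges in $L^1$ to a constant $O(\eps)$. Finitely many such neighbourhoods cover $\mathcal V$. Hence $\Delta_L'=\sup_{V\in\mathcal V}\df_L(\nu,V)^+$ satisfies $\EE\Delta_L'=o(L)$.

Now fix $\ell$. On an open neighbourhood of $\mathcal V$ we have $\df_\ell(\nu,V)\leq\Delta_\ell'+O(1)$, and everywhere $\df_\ell(\nu,V)=O(\ell)$. The number of $i<L$ with $A^{-i}V$ outside this neighbourhood is $o(L)$, uniformly in $V$. Otherwise a limit of empirical measures would contradict Claim~\ref{constant}. So \eqref{subadd} gives $\limsup_L\EE\Delta_L/L\leq(\EE\Delta_\ell'+O(1))/\ell$. Let $\ell\to\infty$.
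\end{proof}

\begin{claim}\label{coins}
Let $M\geq\|A^{-\ell}\|^2$, and let $v_1,\dots,v_M\in W$ satisfy $|v_1|\geq1$ and $|v_m-v_1|\leq1/M$. Let $\beta$ be the law of $\sum_m\epsilon_mA^\ell v_m$, where the $\epsilon_m$ are independent and uniform in $\{0,1\}$. Then
\[
\HH_\ell(\nu*\beta)-\HH_0(\nu*\beta)\geq\ell\chi-\Delta_\ell-\log|v_1|-O(1).
\]
\end{claim}

\begin{proof}
By (H1), we may replace $\nu*\beta$ by the law of $Z=X+bA^\ell v_1$, where $X$ has law $\nu$ and is independent of $b=\sum\epsilon_m$. Put $V=\R A^\ell v_1$. Up to $O(1)$ choices, $[Z]_\ell$ determines $\lfloor p_{A^{-\ell}V}A^{-\ell}X\rfloor$, and $([Z]_\ell,X)$ determines $b$. Thus
\[
\HH([Z]_\ell)\geq\HH_\ell^V(\nu)+\HH([Z]_\ell\mid X)-O(1)\geq\HH_\ell^V(\nu)+\tfrac12\log M-O(1).
\]
An integer variable of variance $O(t^2)$, $t\geq1$, has entropy at most $\log t+O(1)$. Applied to $\lfloor b|A^\ell v_1|\rfloor$, this gives $\HH([Z]_0)\leq\log(\sqrt M|A^\ell v_1|)+O(1)$. Subtract, and use the definition of $\df_\ell(\nu,V)$.
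\end{proof}

\begin{lemma}\label{growth}
Let $Y$ be critical and let $\eps>0$. There are $\delta>0$ and events $\Omega_L$ with $\PP(\Omega_L)\to1$ on which the following holds. For every probability $\theta$ carried by a cell of level $0$,
\[
\HH_L(\theta)\geq\eps L\quad\Longrightarrow\quad\HH_L(\theta*\nu)\geq\HH_L(\nu)+\delta L.
\]
\end{lemma}

\begin{proof}
We shall choose $t$, $\ell$ and $k$ in this order, independently of $\theta$ and $L$. For $j\geq0$, let $U,U'$ have law $\theta$, lie in the same cell of level $j$, and be conditionally independent given that cell. Put $v=A^{-j-t}(U-U')=O_t(1)$, and let $p_j$ be the probability that $|v|\geq1$. Conditioning on whether $|v|\geq1$, we find
\[
\HH([U]_{j+t}\mid[U]_j)=\HH([U]_{j+t}\mid U')\leq p_jt\chi+O(1).
\]
By (H4), $\chi\sum_{j<L}p_j\geq\eps L-O(t+L/t)$. Put $c=\eps/(4\chi)$ and fix $t$ large. For large $L$, at least $2cL$ indices $j<L$ have $p_j\geq c$. Given $\ell\geq t$, let $I$ be the set of corresponding indices $i=j+t-\ell$ in $[0,L)$. Then $\#I\geq cL$ for large $L$.

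Let $i\in I$. Take $k$ independent copies $(U_m,U_m')$ of the corresponding pair, and independent fair coins $\epsilon_m\in\{0,1\}$. The convolution power $\theta^{*k}$ is the law of
\[
\sum_m\big(U_m'+\epsilon_m(U_m-U_m')\big)=\sum_mU_m'+A^i\sum_m\epsilon_mA^\ell v_m.
\]
Let $M=\lceil\|A^{-\ell}\|^2\rceil$. For $k=k(c,t,M)$ large, the pigeonhole principle shows that, with probability at least $1/2$, some $M$ of the $v_m$ satisfy the hypothesis of Claim~\ref{coins}. Condition on the pairs and on the other coins, and use \eqref{mixture}. Half of the mass of $\theta^{*k}*\nu$ is then a mixture of translates of measures $A^i(\nu_i*\beta)$ as in that claim. The other half is a mixture of translates of $A^i\nu_i$. For $i\notin I$, we use the latter description for all of the mass.

Put $e_\ell=|\HH_\ell(\nu)-\alpha\ell|+\Delta_\ell$. By (H3) and Claim~\ref{coins},
\[
(\HH_{i+\ell}-\HH_i)(\theta^{*k}*\nu)\geq\alpha\ell+\tfrac12(\chi-\alpha)\ell\,1_I(i)-\EE[e_\ell\circ\sigma^i\mid\cF_0]-O_t(1).
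\]
By Lemmas~\ref{rate} and~\ref{defect}, we can fix $\ell$ with $\EE e_\ell+O_t(1)<c(\chi-\alpha)\ell/8$. Apply (H4), the mean ergodic theorem and Lemma~\ref{rate}. On an event that does not depend on $\theta$ and has probability tending to $1$, we get
\[
\HH_L(\theta^{*k}*\nu)\geq\HH_L(\nu)+c(\chi-\alpha)L/4.
\]

We now use the Kaimanovich--Vershik inequality \cite{KV,Ho1}: if $X,U_1,\dots,U_k$ are independent finitely valued variables in an abelian group and the $U_m$ have the same law, then
\[
\HH(X+U_1+\dots+U_k)-\HH(X)\leq k\big(\HH(X+U_1)-\HH(X)\big).
\]
Applied to the integer parts at level $L$, it gives the same inequality for $\HH_L$, up to $O(k)$. Take $\delta=c(\chi-\alpha)/(5k)$.
\end{proof}

\subsection{Second Main Inequality (for the folding entropy)}

Call a factor $Y$ \emph{synchronized} if, for every integer $R\geq2$,
\begin{equation}\label{sync}
\HH\big([Y]_{Rn}\mid\cF_0,[Y]_n,a_{n+1}^{Rn}\big)=o(n).
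\end{equation}

\begin{lemma}\label{synchronized}
Every critical factor is synchronized.
\end{lemma}

\begin{proof}
Fix $\eps>0$ and take $\delta$ from Lemma~\ref{growth}. We choose $L\geq1/\eps$ large, and then $m$ large. For $j\geq m$, let $\mathcal H_j\subset\cF_j$ be generated by $\cF_0$, $[Y_j]_j$ and $a_{j-m+1}^j$. Let $\theta_j$ be the conditional law of $A^{-j}Y_j$ given $\mathcal H_j$. It is carried by a cell of level $0$. The conditional law of $A^{-j}Y$ given $\mathcal H_j$ is
\[
\lambda_j=\EE[\delta_{A^{-j}Y_j}*\nu_j\mid\mathcal H_j].
\]

We first compare $\lambda_j$ with a convolution. Put $\bar\nu=\EE[\nu\mid\omega,a_{-m+1}^0]$, and let $W_1$ be the Wasserstein distance. By martingale convergence, $\EE W_1(\nu,\bar\nu)\to0$ as $m\to\infty$. Since $\bar\nu\circ\sigma^j$ is $\mathcal H_j$-measurable, comparison with $\theta_j*(\bar\nu\circ\sigma^j)$ gives
\[
\EE W_1(\lambda_j,\theta_j*\nu_j)\leq2\,\EE W_1(\nu,\bar\nu).
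\]
For $X,X'$ in a common set of diameter $O(1)$, conditioning on whether $|A^{-L}(X-X')|\leq1$ gives
\[
\HH([X]_L\mid[X']_L)\leq O(1)+O(L)\|A^{-L}\|\,\EE|X-X'|.
\]
Thus $\EE\HH_L(\lambda_j)=\EE\HH_L(\theta_j*\nu_j)+O(1)$ for all $j\geq m$, once $m$ is large in terms of $L$.

Let $q_j=\PP(\HH_L(\theta_j)\geq\eps L)$. We always have $\HH_L(\theta_j*\nu_j)\geq\HH_L(\nu_j)-O(1)$. By (H1), (H2) and Lemma~\ref{growth},
\begin{align*}
\EE\HH_{j+L}(\nu)-\EE\HH_j(\nu)&\geq\HH([Y]_{j+L}\mid\mathcal H_j)-O(1)=\EE\HH_L(\lambda_j)-O(1)\\
&\geq\EE\HH_L(\nu)+\delta L\big(q_j-\PP(\Omega_L^c)\big)-O(1)\\
&\geq\alpha L+\delta L(q_j-\eps),
\end{align*}
provided that $L$ is large. Sum over the indices $j=n+m,\ n+m+L,\dots$ with $j+L\leq Rn$. Since $\EE\HH_j(\nu)=\alpha j+o(j)$, we obtain $L\sum_jq_j\leq\eps Rn+o(n)$.

The function $\pi\ff$ is uniformly continuous in $(x_0,\omega)$. So, for $m$ large, $\omega$ and $a_{j-m+1}^{j+L}$ determine $A^{-L}Y\circ\sigma^j$ up to $O(1)$. For the same indices $j$, it follows that
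\begin{align*}
\HH\big([Y]_{j+L}\mid\cF_0,[Y]_j,a_{n+1}^{Rn}\big)&\leq\HH([Y_j]_{j+L}\mid\mathcal H_j)+O(1)\\
&=\EE\HH_L(\theta_j)+O(1)\leq\eps L+q_j\chi L+O(1).
\end{align*}
The omitted initial and final levels contribute $O(m+L)$. By the chain rule, the left side of \eqref{sync} is at most $O(\eps Rn)+o(n)$. Let $\eps\to0$.
\end{proof}

The next step uses the smooth dependence on the base point. For a factor of order at most $r-1$, let $Y(v)=\pi(\sS(\cdot+v))$. This is the value of $Y$ at $(\bx+\omega_E^{-1}v,\omega)$, and its derivative at $0$ is $w\mapsto\pi\partial_w\sS$. Let $\cK$ be the random subspace of those $w$ for which $\pi\partial_w\sS$ has zero conditional variance given $\cF_0$. By \eqref{recursion}, $E_+^{-1}\cK\subset\cK\circ\sigma$. The two dimensions have the same law, so equality holds. By Claim~\ref{constant}, $\cK$ is a constant $E_+$-invariant subspace, namely
\[
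\cK(Y)=\{w\in\R^u:\pi\partial_w\sS\text{ is }\cF_0\text{-measurable}\}.
\]

\begin{lemma}\label{kernel}
If $Y$ has order at most $r-1$, is synchronized, and has $F(Y)>0$, then $\cK(Y)\neq\{0\}$.
\end{lemma}

\begin{proof}
Suppose that $\cK(Y)=\{0\}$. Fix $\eps>0$, and fix $R$ with $\|A^{(R-1)n}\|=o(\|E\|^{-n})$. Take $k$ copies of the process that share $\cF_n$ and are conditionally independent given $\cF_n$. Denote them by superscripts, and put
\[
\Phi(v)=\Big((Y(v)\circ\sigma^n)^{(i)}-(Y(v)\circ\sigma^n)^{(1)}\Big)_{i\leq k}.
\]
The law of $\Phi$ does not depend on $n$. Independent samples are almost surely dense in the support of their law. Hence $\ker D\Phi(0)$ decreases to $\cK(Y)=\{0\}$ as $k\to\infty$. Also, $D\Phi$ is equicontinuous. We can therefore fix $k$ and $c,\gamma'>0$, independent of $n$, so that the event
\[
\mathcal E=\{|\Phi(v)-\Phi(0)|\geq c|v|\text{ for all }|v|\leq\gamma'\}
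\]
has probability at least $1-\eps$. We also take $\gamma'$ so small that $\|\omega_E\|\gamma'\leq\gamma$ on $G$. Implied constants may now depend on these choices.

Let $\cG$ be generated by $\cF_0$ and $[Y_n]_n$. Let $\mathbf q$ list the words $a_{n+1}^{Rn}$ of the $k$ copies, and let $\mathbf y=([Y^{(i)}]_{Rn})_{i\leq k}$. By \eqref{nF} and (H1), $\HH(a_1^n\mid\cG)\geq nF-O(1)$. Since $\HH(a_1^M\mid\omega)=Mh+o(M)$, the conditional mutual information of $a_1^n$ and $\mathbf q$ given $\cG$ is
\[
\HH(\mathbf q\mid\cG)-\HH(\mathbf q\mid\cF_n)\leq k\big(\HH(a_1^{(R-1)n}\mid\omega)-(R-1)nh\big)=o(n).
\]
By \eqref{sync}, $\HH(\mathbf y\mid\cG,\mathbf q)=o(n)$. Consequently
\begin{equation}\label{lower}
\HH(a_1^n\mid\cG,\mathbf q,\mathbf y)\geq nF-o(n).
\end{equation}

Consider two outcomes in $\mathcal E$ with the same $x_0,\omega,\mathbf q,\mathbf y$, the second marked by a tilde. Suppose that $\tilde x_n=x_n+(\omega_EE_e^n)^{-1}v$ with $|v|\leq\gamma'$. Since $\mathbf q$ is the same, \eqref{shadow} gives
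\[
\tilde\Phi(0)=\Phi(v)+O(\|A^{(R-1)n}\|).
\]
Since $\Phi(0)=(A^{-n}(Y^{(i)}-Y^{(1)}))_i$ and $\mathbf y$ is the same, we also have
\[
\tilde\Phi(0)=\Phi(0)+O(\|A^{(R-1)n}\|).
\]
Thus $|v|=o(\|E\|^{-n})$. Distinct $n$th preimages of $x_0$ are separated by a constant times $\|E\|^{-n}$, so $\tilde x_n=x_n$ for large $n$.

On $\mathcal E$, the values of $x_n$ compatible with $(\cG,\mathbf q,\mathbf y)$ are therefore separated by a fixed distance, and there are $O(1)$ of them. The left side of \eqref{lower} is then at most $\eps n\log N+O(1)$. This is a contradiction when $\eps\log N<F$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{second}]
Assume that $F(Y)>0$, so that $h>0$. By Lemma~\ref{rate}, it suffices to prove that $\alpha(Y)=\chi(Y)$. If this fails, take a quotient $Y'=\pi'\sS$ of $Y$ of least dimension with $\alpha(Y')<\chi(Y')$. It is critical, and $F(Y')\geq F(Y)>0$. By Lemmas~\ref{synchronized} and~\ref{kernel}, $\cK(Y')$ contains an eigenvector $v'$ of $E_+$. Compose $\pi'$ with a left eigenvector of the matrix of $Y'$. According to the form of $Y$, we find that
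\begin{equation}\label{start}
\eta\,\partial_{v'}\sS(0)\quad\text{or}\quad\eta\,\partial_v\partial_{v'}\sS(0)\quad\text{is $\cF_0$-measurable},
\end{equation}
where $\eta$ is a left eigenvector of $C_+$ and $v$ is an eigenvector of $E_+$.

For integers $k\leq r$, let $\mathcal D_k$ be the space of linear forms $p$ on $k$-jets at $0$ such that $p\sS$ is $\cF_0$-measurable. By \eqref{recursion}, $p\in\mathcal D_k$ implies $p\sA\in\mathcal D_k$. So a basis of $\mathcal D_k$ defines an $\cF_0$-measurable factor $Z_k$. This factor is trivially synchronized, and $F(Z_k)=h>0$. By Lemma~\ref{kernel}, the decreasing subspaces $\cK(Z_k)$, $k\leq r-1$, are nonzero. Choose an eigenvector $w$ of $E_+$ in their intersection. Then $p\in\mathcal D_k$ implies $p\,\partial_w\in\mathcal D_{k+1}$ for $k\leq r-1$. Starting from \eqref{start}, and taking $v=w$ in the first case, we conclude that $\PP$ is $r$-flat. This is a contradiction.
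\end{proof}

\section{Proof of Theorems \ref{one} and \ref{two}}

\subsection{Proof of Theorem \ref{one}}

Fix $z$ and $\zeta\neq0$. For $z'\in D$ with $T^nz'=z$, put $z_j=T^{n-j}z'$ and $\zeta_j=\zeta DT^j(z_j)$. Let $j$ be the first index with $\zeta_j\notin\cC$, or let $j=n$ if there is none. By \eqref{cotangent}, for a constant $c>0$,
\[
|\zeta_j|\geq c\|C^{-j}\|^{-1}|\zeta|,\qquad|\zeta_n|\geq c\|E^{-(n-j)}\|^{-1}|\zeta_j|.
\]
For the first inequality, note that $\zeta\in\cC$ if $j>0$. For the second, use $\zeta_j\notin\cC$ if $j<n$. At most $N\tau_1(j-1)\tau_0(n-j)$ points $z'$ have a given index $j\geq1$, and at most $\tau_0(n)$ have index $0$. Minimal overlaps thus give
\[
B_n(s)\leq e^{o(n)}\sum_{j=0}^nJ^{-j}\|C^{-j}\|^{2s}\|E^{-(n-j)}\|^{2s}\leq\vartheta_s^{2n}e^{o(n)}.
\]

We use Hennion's theorem \cite{He} in the following form. Let $\cL$ be bounded on a Banach space whose unit ball is totally bounded in a weaker norm $\|\cdot\|'$. If $\|\cL^n\psi\|\leq R_n\|\psi\|+K_n\|\psi\|'$ for all $n$, then the essential spectral radius is at most $\liminf R_n^{1/n}$. The embedding $H^s(D)\subset L^1$ is compact, so Proposition~\ref{first} gives the bound $\vartheta_s$.

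Now fix $n$ with $K_sB_n(s)^{1/2}<1/2$. Since $D$ is compact, $B_n(s)$ is upper semicontinuous in $f\in C^1$. So this inequality persists under $C^1$-small perturbations, and the rest of this paragraph applies to them too. As $\cL$ does not increase the $L^1$ norm, iteration of Proposition~\ref{first} shows that $\cL$ is power bounded on $H^s(D)$, with essential spectral radius less than $1$. Moreover,
\begin{equation}\label{weak}
\cL^m\psi\to\Big(\int\psi\Big)\mu_T\quad\text{weakly, as measures}.
\end{equation}
Indeed, $T^m(x,y)$ is within $O(\|C\|^k)$ of $T^k(E^{m-k}x,0)$, the map $E$ is mixing, and $T^k_*(\mathrm{Leb}\times\delta_0)\to\mu_T$. Power boundedness and \eqref{weak} give $\phi_T\in H^s(D)$. They also show that $1$ is simple and is the only eigenvalue of modulus at least $1$. This is the spectral gap.

Finally, for the original map and a smooth probability density $\psi$ supported in $D$, the differences $\cL^{m+1}\psi-\cL^m\psi$ decay exponentially in $L^2$. They are at most $e^{o(m)}$ in $L^\infty$, since $\|\cL^m\psi\|_\infty\leq J^{-m}\tau_0(m)\|\psi\|_\infty$. By H\"older's inequality they are summable in $L^p$ for all $p<\infty$. Hence $\phi_T\in L^p$. \qed

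\subsection{Proof of Theorem \ref{two}}

We need one half of the variational principle of Wu and Zhu \cite{WZ}, and include its short proof in our setting.

\begin{lemma}\label{variational}
Let $X$ be a compact metric space. Let $\Theta:X\to X$ and $b:X\to\T^u$ be continuous, with $b\Theta=Eb$ and with $b$ injective on each set $\Theta^{-1}(z)$. There is an ergodic invariant probability $m$ such that
\[
\HH_m(z\mid\Theta z)\geq\limsup_n\frac1n\log\max_z\#\Theta^{-n}(z).
\]
\end{lemma}

\begin{proof}
Let $\mathcal Q$ be the pullback by $b$ of any finite partition of $\T^u$ into small sets. For any probability $m$,
\[
\Psi(m):=\HH_m(z\mid\Theta z)=\inf_{\mathcal Q'}\HH_m(\mathcal Q\mid\Theta^{-1}\mathcal Q'),
\]
where $\mathcal Q'$ ranges over finite partitions. Thus $\Psi$ is concave. It is upper semicontinuous, because at a given $m$ we may take $\mathcal Q$ and $\Theta^{-1}\mathcal Q'$ with null boundaries. If $m_n$ is uniform on a largest set $\Theta^{-n}(z)$, the chain rule gives $\log\#\Theta^{-n}(z)=\sum_{i<n}\Psi(\Theta^i_*m_n)$. So a suitable limit of $\frac1n\sum_{i<n}\Theta^i_*m_n$ is invariant and satisfies the inequality. Invariant sets are measurable with respect to $\Theta z$. Hence $\Psi$ is the mean of its values on the ergodic components, and one of them satisfies the inequality.
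\end{proof}

\emph{Step 1: if no ergodic measure on $\Omega$ is $r$-flat, then $T$ has minimal overlaps.}
Apply the lemma to $X=D\times G$ and $\Theta(z,\omega)=(Tz,\omega g_0^{-1})$. The natural extension of $m$ is an ergodic measure on backward orbits, and it projects to an ergodic measure $\PP$ on $\Omega$. A backward orbit in $D$ starts at $(x_0,S(\bx))$. Hence $\HH_m(z\mid\Theta z)=F(Y)$ for $Y=\sS(0)$. Here $\chi(Y)=-\log|\det C|$, so Proposition~\ref{second} gives $F(Y)\leq\log J$. This is the bound on $\tau_0$.

Next let $X=\T^u\times\{\text{lines in }\cC\}\times G$, with
\[
\Theta(x,[\zeta],\omega)=(Ex,\ [\zeta\,DT(x)^{-1}],\ \omega g_0^{-1}).
\]
This makes sense because $DT$ does not depend on $y$, and $\max_z\#\Theta^{-n}(z)=\tau_1(n)$. Pass to the natural extension again. If a backward orbit starts at $[(\xi,\eta)]$, then \eqref{cotangent} lies in $\cC$ for all $n$, which forces $\xi=-\eta DS(\bx)$. The shift acts on the line $[\eta\omega_C^{-1}]$ by $C_+$. By Claim~\ref{constant}, this line is spanned by a constant left eigenvector $\eta^\circ$ of $C_+$, with eigenvalue $\lambda\in(0,1)$. Thus $\HH_m(z\mid\Theta z)=F(Y)$ for $Y=\eta^\circ D\sS(0)$. Now $\chi(Y)=\log N-u\log\lambda>h$, so $F(Y)=0$. This is the bound on $\tau_1$.

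\emph{Step 2: case \textup{(a)}.}
Suppose that $\PP$ is $r$-flat. Take two copies $\bx,\bx'$ that share $\cF_0$ and are conditionally independent given $\cF_0$. Put $S_\omega=\eta\omega_CS$, and write $\bar v=\omega_E^{-1}v$, and likewise $\bar v'$, $\bar w$. Almost surely,
\begin{equation}\label{equal}
\partial_{\bar v}\partial_{\bar v'}\partial_{\bar w}^iS_\omega(\bx)=\partial_{\bar v}\partial_{\bar v'}\partial_{\bar w}^iS_\omega(\bx')\qquad(0\leq i\leq r-2).
\end{equation}
Since $h>0$, we have $(\bx,\bx')\in\Xi$ with positive probability. This contradicts $r$-transversality.

\emph{Step 3: case \textup{(b)}.}
Suppose that $\PP$ is $\infty$-flat, so that \eqref{equal} holds for all $i$. We use the group structure on the backward orbits, as Gao and Shen do in \cite{GS}. The characters of $\Sigma$ are indexed by $\Gamma=\bigcup_i\Z^uE^{-i}\subset\Q^u$, with $e_\xi(\bx)=e^{2\pi\sqrt{-1}\,kx_i}$ for $\xi=kE^{-i}$. The law of $\omega$ is the Haar measure of $G$. Let $p$ be the number of components of $G$. Each component is invariant under $g_0^p$, and an analytic function on a component vanishes either identically or on a null set.

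For $0\neq\xi\in\Gamma$, irreducibility of $E^p$ implies that the covectors $\xi E^{-jp}$, $0\leq j<u$, form a basis. If $\xi\omega_E^{-1}w$ vanished on a component, then $\xi E^{-jp}\omega_E^{-1}w=0$ there for all $j$, because $w$ is an eigenvector of $E_+$. This is impossible. The same applies to $v$ and $v'$. So, almost surely, no nonzero $\xi\in\Gamma$ annihilates $\bar v$, $\bar v'$ or $\bar w$. In particular the line $\bx+\R\bar w$ is dense in $\Sigma$.

Put $\mathbf t=\bx'-\bx$. The function $S$ is real analytic along the action of $\R^u$. By \eqref{equal} and density of the line, $\partial_{\bar v}\partial_{\bar v'}S_\omega$ is invariant under translation by $\mathbf t$. Taking Fourier coefficients,
\begin{equation}\label{period}
\hat S_\omega(\xi)\neq0\quad\Longrightarrow\quad e_\xi(\mathbf t)=1.
\end{equation}

Fix a component of $G$. By hypothesis there is $\xi\notin\Z^u$ for which $\hat S_\omega(\xi)$ does not vanish identically on it. The identity $S=f(x_1)+CS\circ\sigma$ gives $\hat S(\xi E^{-j})=C^j\hat S(\xi)$ for $j\geq0$. If $\eta C_+=\lambda\eta$, it follows that
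\[
\hat S_\omega(\xi E^{-jp})=\lambda^{jp}\hat S_{\omega g_0^{jp}}(\xi)\neq0\qquad(j\geq0)
\]
for almost every $\omega$ in the component. The first $u$ of the covectors $\xi E^{-jp}$ generate a group containing $M\Z^u$ for some integer $M\geq1$. So all of them together generate a group containing $M\Gamma$. We can use the same $M$ for all components. By \eqref{period}, $M\mathbf t=0$ almost surely. Given $\cF_0$, the point $x_n$ therefore takes at most $M^u$ values. Thus $nh\leq u\log M$ for all $n$, which contradicts $h>0$. \qed

\section{Genericity}

\subsection{Genericity of the transversality condition}

\begin{lemma}\label{onto}
For every $k\geq0$ there is a finite-dimensional space $\cW\subset C^\infty(\T^u,\R^d)$ with the following property. For each $(\bx,\bx')\in\Xi$, the map sending $g\in\cW$ to the $k$-jet at $0$ of $v\mapsto S_g(\bx+v)-S_g(\bx'+v)$ is surjective.
\end{lemma}

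\begin{proof}
Surjectivity is an open condition and $\Xi$ is compact. So it suffices to treat one pair, allowing all $g\in C^\infty$. At most one preimage of $x_0$ is periodic, so we may assume that $x_1$ is not. Then $x_i\neq x_1$ for $i\geq2$, and $x_i'=x_1$ for at most one $i\geq1$, necessarily with $i\geq2$.

Suppose that a nonzero linear form on jets, of exact order $j$, annihilates the image. Let $Q:\R^u\to\R^d$ be a homogeneous polynomial of degree $j$. Put $g_\eps(x_1+v)=\beta(v/\eps)Q(Ev)$, where $\beta$ is a cutoff equal to $1$ near $0$. As $\eps\to0$, the derivatives of $g_\eps$ of order at most $j$ stay bounded. They tend pointwise to $0$, except for the $j$th derivative at $x_1$. By dominated convergence, the form annihilates $Q$ if there is no index $i$ as above, and $Q-C^{i-1}Q\circ E^{-(i-1)}$ otherwise. The operator $Q\mapsto C^{i-1}Q\circ E^{-(i-1)}$ is a strict contraction for the supremum norm on the unit ball. In both cases the form vanishes on all homogeneous polynomials of degree $j$, a contradiction.
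\end{proof}

\begin{proposition}\label{generic}
Let $r\geq r_0$ be an integer. The set of $r$-transversal functions is open in $C^r$. If $f\in C^{r+1}$ and $\cW$ is given by Lemma~\ref{onto} with $k=r$, then $f+g$ is $r$-transversal for almost every $g\in\cW$.
\end{proposition}

\begin{proof}
Let $Z$ be the compact set of tuples $z=(\bx,\bx',\eta,v,v',w)$ with $(\bx,\bx')\in\Xi$ and with $\eta,v,v',w$ of norm one. Put
\[
\Phi_f(z)=\big(\eta\,\partial_v\partial_{v'}\partial_w^iS_f(\bx)-\eta\,\partial_v\partial_{v'}\partial_w^iS_f(\bx')\big)_{0\leq i\leq r-2}\in\R^{r-1}.
\]
Transversality means that $\Phi_f$ has no zero, which is an open condition.

Restrict $g$ to a ball of $\cW$. The maps $g\mapsto\Phi_g(z)$ are surjective, uniformly in $z$ by compactness. So for each $z$, the set of $g$ with $|\Phi_{f+g}(z)|=O(\delta)$ has measure $O(\delta^{r-1})$. Take $\delta=\kappa^n$, where $\kappa=\|C\|\|E^{-1}\|^2$. Specify $x_0,\eta,v,v',w$ to precision $\delta$, and specify two inverse branches of $E^n$. This covers $Z$ by $O(N^{2n}\delta^{-(4u+d-4)})$ sets. On each of them $\Phi_{f+g}$ varies by $O(\delta)$, because the sum of the first $n$ terms of the series is uniformly Lipschitz and the tail is $O(\kappa^n)$. The set of $g$ for which $\Phi_{f+g}$ has a zero therefore has measure
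\[
O\big((N^2\kappa^{r-4u-d+3})^n\big).
\]
This tends to $0$, since $r\geq r_0$ and $\|C\|<1$.
\end{proof}

\subsection{Optimality of the exponents}

\begin{proposition}\label{sharp}
Let $1\leq r\leq\infty$, and let $s=s_*$ or $s>r$. The set of $f\in C^r$ for which $\mu_T$ has a density in $H^s$ is meagre.
\end{proposition}

\begin{proof}
The measure $\mu_T$ depends weakly continuously on $f$. So the sets $\mathcal Z_M=\{f:\|\mu_T\|_{H^s}\leq M\}$ are closed, and it suffices to show that they have empty interior. Let $\mu_x^f$ be the law of $S_f$ under the Haar measure conditioned on $x_0=x$.

Suppose that $s>r$. Let $P\psi(x)=N^{-1}\sum_{Ex'=x}\psi(x')$; this operator preserves $H^s(\T^u)$. The mean $m(x)=\int y\,d\mu_x^f(y)$ satisfies $m=Pf+CPm$. If $f\in\mathcal Z_M$, then $m\in H^s$, and hence $Pf\in H^s$. Since $P(g\circ E)=g$ and $C^r\not\subset H^s$, the set $\mathcal Z_M$ lies in a proper linear subspace.

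Now let $s=s_*$, and suppose that $\mathcal Z_M$ contains a neighbourhood of $f$. Take $\cW$ from Lemma~\ref{onto} with $k=0$, and a smooth probability density $\varphi$ on $\cW$ with small support around $0$. Put
\[
\Psi(\eta)=\int_\cW\int_{\T^u}|\hat\mu_x^{f+g}(\eta)|^2\,dx\,\varphi(g)\,dg.
\]
By Plancherel's theorem, $\int\Psi(\eta)|\eta|^{2s_*}d\eta<\infty$. Write the square as an integral over pairs with $x_0=x_0'$, and separate the event $x_1=x_1'$, which has probability $1/N$. This gives
\[
\Psi(\eta)=N^{-1}\Psi(\eta C)+R(\eta),
\]
where $R$ is the contribution of $\Xi$. On $\Xi$, the linear form $g\mapsto\eta(S_g(\bx)-S_g(\bx'))$ has norm at least a constant times $|\eta|$. Integrating first in $g$, we see that $R$ decays faster than any power. Since $|\eta C^{-i}|\geq\|C\|^{-i}|\eta|$, the functions
\[
N^n\Psi(\eta C^{-n})=\Psi(\eta)+\sum_{i=1}^nN^iR(\eta C^{-i})
\]
converge, locally uniformly in $\eta\neq0$, to a continuous function $\Psi_\infty\geq0$.

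If $\Psi_\infty\equiv0$, this identity shows that $\Psi$ decays faster than any power. Then some $\mu_x^{f+g}$ has a $C^\infty$ density. Choose $\bx$ over $x$ maximizing the first coordinate of $S_{f+g}$. The density vanishes to infinite order at $S_{f+g}(\bx)$. But the orbits through $x_n$ give mass $N^{-n}$ to a ball of radius $O(\|C\|^n)$ around that point. This is a contradiction.

Hence there are $c>0$ and a ball $O$ such that $\Psi\geq cN^{-n}$ on $OC^{-n}$ for all $n\geq n_1$, for some $n_1$. Shrink $O$ so that it lies in an annulus $a<|\eta|<a/\|C\|$. The sets $OC^{-n}$ are then disjoint. By homogeneity and compactness, $\int_O|\eta B|^{2s_*}d\eta\geq c'\|B\|^{2s_*}$ for all matrices $B$, with $c'>0$. Therefore
\[
\int\Psi(\eta)|\eta|^{2s_*}d\eta\geq cc'\sum_{n\geq n_1}J^{-n}\|C^{-n}\|^{2s_*}=\infty,
\]
because every term is at least $1$. This is again a contradiction.
\end{proof}

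\subsection{Proof of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{A}]
Let $r_1=\lceil r_0\rceil$. By Proposition~\ref{generic}, the smooth $r_1$-transversal functions are dense in $C^r$ for every $r$. By Theorem~\ref{two}, they give maps with minimal overlaps. For (a) we may assume that $s>0$, and we take the union of the neighbourhoods of these functions given by Theorem~\ref{one}. For (b), take the open and dense set of all $r_1$-transversal functions in $C^r$. For (c), intersect the sets from (a) over the admissible rational $s$. Then remove the meagre sets of Proposition~\ref{sharp} for $s=s_*$ and, if $r<\infty$, for $s=r+1/n$, $n\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $\eta S(\bx)=\psi(x_0)$ for some $\eta\neq0$, then $\psi$ is analytic and (i) holds. Otherwise Theorems~\ref{two} and~\ref{one} give (ii). The two cases exclude each other, because the hypersurface in (i) has zero volume.
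\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
For $j\geq1$, the Fourier coefficient of $S$ at $E^{-j}\notin\Z$ is $C^{j-1}(b-ib')/2$. In case (i), $\eta$ would annihilate all these vectors, and so $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
In Theorem~\ref{A}(b) and in case (ii) of Theorem~\ref{B}, the map has minimal overlaps, and Theorem~\ref{one} applies. The set in Theorem~\ref{A}(a) is a union of neighbourhoods on which the gap persists.
\end{proof}

\end{document}
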